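\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\DeclareMathOperator{\Real}{Re}

\newcommand{\SQ}{\texttt{SqFreeEVAL}}
\newcommand{\EV}{\texttt{EVAL}}

\begin{document}

\title{\SQ: A short proof of the subdivision tree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an integer polynomial of degree $d$ with coefficients of at most $L$ bits. The \SQ\ algorithm isolates the real roots of $f$ by bisection, using two tests on Taylor coefficients. Burr and Krahmer proved that its subdivision tree has size $O(d(L+\ln d))$. In this paper, we give a short, self-contained proof of their theorem, in the same generality and with smaller constants.

The proof lists the roots by absolute value and attaches one number to each of them, its distance to the earlier roots. A knockout argument bounds the size of the tree in terms of these numbers, and a single determinant bounds their product. We need no stopping function, no Voronoi partition, no graph on the roots, and no distinction between real and non-real roots. As a by-product, we show that for square-free $f$ the bound persists when $f'$ is used without preprocessing, as Burr and Krahmer expected.
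\end{abstract}

\maketitle

\section{Introduction}
In this paper, we give a short proof of the main theorem of \citet{BK}: if $f$ is any integer polynomial of degree $d$ with coefficients of at most $L$ bits, then the \SQ\ algorithm isolates all real roots of $f$ with a subdivision tree of size $O(d(L+\ln d))$. More precisely, we show that the tree has at most
$$12dL+14d\log_2d+18d$$
leaves. As in the original theorem, neither $f$ nor $f'$ has to be square-free, and $d$ and $L$ refer to the input before any preprocessing. The proof consists of four lemmas of a few lines each.

\subsection{The \SQ\ and \EV\ algorithms}
The \EV\ algorithm bisects an interval until, on every piece, a Taylor expansion certifies that $f$ has no zero or that $f'$ has no zero. Tests of this kind come from interval arithmetic \citep{Moore,Mitchell} and from exclusion methods for complex roots \citep{Henrici,Yakoubsohn}. The \EV\ algorithm expects a square-free input. The \SQ\ algorithm accepts any input, because it first removes the repeated and the common factors from $f$ and $f'$.

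\subsection{Previous complexity results}
\citet{BKY} bounded the size of the \EV\ tree by $O(d^3(L+\ln d))$, and \citet{SagYap} came within logarithmic factors of $dL$. \citet{BK} proved the bound $O(d(L+\ln d))$ for \SQ, with leading terms $25dL+42d\ln d$ for the number of leaves. For \EV, \citet{ShaYap} obtained $O(d(L+s+\ln d))$, where $s$ is the number of roots in the input interval.

The Sturm and Descartes methods also have trees of size $O(d(L+\ln d))$, and this order is optimal for bisection when $L\geq\ln d$, see \citep{Davenport,ESY}. \citet{Burr} extended the method of \citep{BK} to these algorithms and to the complex plane, again using stopping functions, Voronoi cells and graphs on the roots. \citet{SB} organized the integration by clusters of roots in order to analyze a different algorithm, which is accelerated by Newton iteration.

\subsection{Algebraic and continuous amortization}
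The closest proof to ours is that of \citet{BK}, and we keep three of its ingredients. The first is to count leaves by an integral, which is the continuous amortization of \citep{BKY}. The second is Burr and Krahmer's observation that the root nearest to a point can be ignored, because it affects only one of the two tests. The third is to bound a product of distances between roots all at once, which is the algebraic amortization of \citep{Mahler,Davenport}.

Most of the work in \citep{BK} lies in connecting these ingredients. There, a bound on higher derivatives and two inequalities for harmonic means lead to a stopping function. Its reciprocal is integrated using the Voronoi cells of the roots, with separate computations for real and non-real roots. The resulting distances are arranged, case by case, into a directed graph of in-degree at most two, and the Mahler--Davenport bound is applied twice.

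Two observations replace these steps. First, the test that created a leaf was made at an endpoint of that leaf, so its failure can be integrated over the leaf directly (Lemma \ref{lem:count}). Second, the nearest root can be removed by a knockout played in any fixed order (Lemma \ref{lem:knockout}). If the order is by absolute value, then the distances that appear are exactly those that Mahler's determinant argument controls (Lemma \ref{lem:gaps}). That argument is then short enough to include, so we quote no root separation bound.

\subsection{Organization of this paper}
Section \ref{sec:alg} states the algorithm and a consequence of a failed test. Section \ref{sec:trunc} counts the leaves by means of truncated distances. Section \ref{sec:size} completes the proof of the main result, Theorem \ref{thm:main}, and then treats \EV. Section \ref{sec:conc} contains closing remarks.

\section{The \SQ\ algorithm}\label{sec:alg}
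Throughout, $f\in\mathbb{Z}[X]$ has degree $d\geq1$ and coefficients of absolute value less than $2^L$. The input interval $I$ has width $w(I)\geq1$. In the {\em benchmark problem}, $I=[-2^L,2^L]$, which contains all real roots of $f$ by Cauchy's bound.

\subsection{Statement of the algorithm}
Let $g$ be the square-free part of $f$, and let $h$ be the square-free part of $f'$ with the factors that it shares with $f$ removed. Constant factors do not affect the tests below, so we take $g$ and $h$ to be primitive integer polynomials. Then $gh$ is square-free and, by Gauss's lemma, divides $ff'$ in $\mathbb{Z}[X]$.

\begin{definition}
Let $J=[m-r,m+r]$, let $p\in\mathbb{C}[X]$ be nonzero, and write $p(m+z)=\sum_kp_kz^k$. We say that $p$ {\em passes} on $J$ if
$$|p_0|>\sum_{k\geq1}|p_k|r^k,$$
and that $p$ {\em fails} on $J$ otherwise.
\end{definition}

\begin{center}
\fbox{\parbox{4.5in}{
\begin{center}
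Algorithm 2.1: The subdivision performed by \SQ
\end{center}
\it
Start from the partition $P=\{I\}$. While there is a $J\in P$ on which both $g$ and $h$ fail, replace $J$ by its two halves.
}}
\end{center}

The conditions $\mathrm{C}_0$ and $\mathrm{C}_1$ of \citep{BK} say that $g$ passes and that $h$ passes, respectively. The algorithm reports the bisection points where $g$ vanishes and the final intervals at whose endpoints $g$ has opposite signs. The subdivision tree has $\#P$ leaves and $2\#P-1$ nodes, so our task is to bound $\#P$.

\subsection{Non-terminal intervals}
We use the standard majorization of Taylor coefficients by the roots. It also underlies the derivative estimates in \citep{BKY,SagYap}, but we leave it in product form.

\begin{lemma}\label{lem:fail}
If $p$ fails on $[m-r,m+r]$ and $p(m)\neq0$, then
$$\prod_{\alpha}\left(1+\frac{r}{|m-\alpha|}\right)\geq2,$$
where $\alpha$ runs over the complex roots of $p$, with multiplicity.
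\end{lemma}
\begin{proof}
Failure means that $\sum_{k\geq0}|p_k/p_0|r^k\geq2$. Expanding
$$\sum_{k\geq 0}\frac{p_k}{p_0}z^k=\prod_\alpha\left(1+\frac{z}{m-\alpha}\right)$$
and applying the triangle inequality to each coefficient shows that this sum is at most the stated product.
\end{proof}

\section{Truncated distances}\label{sec:trunc}
In this section, we turn Lemma \ref{lem:fail} into a bound on $\#P$. The function $1/|x-\alpha|$ is not integrable near a real root $\alpha$, so we cut it off.

\subsection{Basic properties}
\begin{definition}
The {\em truncated distance} with {\em center} $\alpha\in\mathbb{C}$ and {\em gap} $\delta\in(0,1]$ is the function $D(x)=\max\{|x-\alpha|,\delta/2\}$ on $\mathbb{R}$.
\end{definition}

\begin{lemma}\label{lem:count}
Let $D_1,\dots,D_n$, $n\geq 1$, be truncated distances with centers $\alpha_j$ and gaps $\delta_j$. Suppose that a bisection algorithm, started on $I$, bisects an interval $[m-r,m+r]$ only if
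\begin{equation}\label{eq:product}
\prod_{j=1}^n\left(1+\frac{r}{D_j(m)}\right)\geq2.
\end{equation}
Then it terminates, and its final partition satisfies
$$\#P\leq2\sum_{j=1}^n\log_2\frac{e\,w(I)}{\delta_j}.$$
\end{lemma}
\begin{proof}
We prove the bound at every stage of the algorithm, which also proves termination. It is clear for $P=\{I\}$. At any later stage, each $J\in P$ is one half of a bisected interval $[m-r,m+r]$. Since $D_j(x)\leq D_j(m)+|x-m|$,
$$\int_J\frac{dx}{D_j(x)}\geq\int_0^r\frac{dt}{D_j(m)+t}=\ln\left(1+\frac{r}{D_j(m)}\right).$$
By (\ref{eq:product}), the sum over $j$ is at least $\ln2$. Summing over $J\in P$ gives
$$\#P\cdot\ln2\leq\sum_{j=1}^n\int_I\frac{dx}{D_j(x)}
\leq\sum_{j=1}^n2\int_0^{w(I)/2}\frac{dt}{\max\{t,\delta_j/2\}}
=2\sum_{j=1}^n\ln\frac{e\,w(I)}{\delta_j}.$$
The second inequality holds because the $j$th integral can only grow if we replace $\alpha_j$ by $\Real(\alpha_j)$ and then translate $I$ so that it is centered at that point.
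\end{proof}

\subsection{Truncated distances for \SQ}\label{sec:choice}
Let $\alpha_1,\dots,\alpha_n$ be the complex roots of $gh$, numbered so that $|\alpha_1|\leq\dots\leq|\alpha_n|$. They are distinct. Let $D_j$ be the truncated distance with center $\alpha_j$ and gap
$$\delta_j=\min\{1,|\alpha_j-\alpha_1|,\dots,|\alpha_j-\alpha_{j-1}|\}.$$
In particular, $\delta_1=1$.

\begin{lemma}\label{lem:knockout}
If both $g$ and $h$ fail on $[m-r,m+r]$, then (\ref{eq:product}) holds.
\end{lemma}
\begin{proof}
Play a knockout among the roots, with $\alpha_1$ as the first champion. For $j=2,\dots,n$, compare $\alpha_j$ with the current champion. The one nearer to $m$ (either one, in a tie) is the new champion, and the other, which we call $\beta_j$, is eliminated. The two contestants are at least $\delta_j$ apart, one of them is $\alpha_j$, and $\beta_j$ is the farther from $m$. Hence
$$|m-\beta_j|\geq\max\{|m-\alpha_j|,\delta_j/2\}=D_j(m)>0.$$
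The final champion is a root of only one of $g$ and $h$. All roots of the other polynomial are therefore among $\beta_2,\dots,\beta_n$, and Lemma \ref{lem:fail} for that polynomial gives
\[
2\leq\prod_{j=2}^n\left(1+\frac{r}{|m-\beta_j|}\right)\leq\prod_{j=1}^n\left(1+\frac{r}{D_j(m)}\right).\qedhere
\]
\end{proof}

\section{Size of the subdivision tree for the benchmark problem}\label{sec:size}
It remains to bound the product of the gaps. The {\em Mahler measure} of a polynomial $p=c\prod_\alpha(X-\alpha)$ is $M(p)=|c|\prod_\alpha\max\{1,|\alpha|\}$. It is multiplicative, and it is at least $1$ for a nonzero integer polynomial. Landau's inequality states that $M(p)\leq\|p\|_2$ for $p\in\mathbb{C}[X]$, where the norm is that of the coefficient vector, see \citep{Yap}.

\subsection{Bounding the gaps}
The next lemma is a simple case of the Mahler--Davenport bound. Its proof is the determinant argument of \citet{Mahler} and \citet{Davenport}; see \citep{ESY,EP} for general versions.

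\begin{lemma}\label{lem:gaps}
The gaps of Section \ref{sec:choice} satisfy $\prod_{j=1}^n\delta_j^{-1}\leq n^{3n/2}M(gh)^{n-1}$.
\end{lemma}
\begin{proof}
Let $c$ be the leading coefficient of $gh$, and let $V$ be the matrix whose $j$th row is $(1,\alpha_j,\dots,\alpha_j^{n-1})$. The discriminant $(c^{n-1}\det V)^2$ of $gh$ is a nonzero integer.

For $j=n,\dots,2$ in turn, if $\delta_j<1$, choose $l<j$ with $|\alpha_j-\alpha_l|=\delta_j$ and subtract row $l$ from row $j$. As $|\alpha_l|\leq|\alpha_j|$, we have $|\alpha_j^k-\alpha_l^k|\leq k\delta_j|\alpha_j|^{k-1}$ for $k\geq1$. Thus, whether or not row $j$ was changed, its entries now have absolute value at most $n\delta_j\max\{1,|\alpha_j|\}^{n-1}$. Hadamard's inequality bounds a determinant by the product of the Euclidean lengths of its rows, so
\[
1\leq|c|^{n-1}|\det V|\leq n^{3n/2}M(gh)^{n-1}\prod_{j=1}^n\delta_j.\qedhere
\]
\end{proof}

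\subsection{The bound for \SQ}
\begin{theorem}\label{thm:main}
Let $f\in\mathbb{Z}[X]$ have degree $d\geq1$ and coefficients of absolute value less than $2^L$. On $I=[-2^L,2^L]$, the \SQ\ algorithm terminates with
$$\#P\leq12dL+14d\log_2d+18d.$$
In particular, its subdivision tree has size $O(d(L+\ln d))$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:count}, \ref{lem:knockout} and \ref{lem:gaps}, the algorithm terminates with
\begin{equation}\label{eq:general}
\#P\leq2n\log_2\left(e\,w(I)\,n^{3/2}M(gh)\right).
\end{equation}
Since $gh$ divides $ff'$ in $\mathbb{Z}[X]$, we have $n<2d$ and
$$M(gh)\leq M(f)M(f')\leq\|f\|_2\|f'\|_2\leq 2^L\sqrt{2d}\cdot2^Ld^{3/2}.$$
With $w(I)=2^{L+1}$, this gives $\#P\leq4d\log_2(8e\cdot2^{3L}d^{7/2})$, and $4\log_2(8e)<18$.
\end{proof}

\subsection{The bound for \EV}
The proof of the main result is complete; this subsection gives a second application of Lemmas \ref{lem:fail} and \ref{lem:count}. At the end of their paper, Burr and Krahmer suggest that it is unnecessary to replace $f'$ by its square-free part. We confirm this for square-free $f$. Here \EV\ denotes Algorithm 2.1 with $f$ and $f'$ in place of $g$ and $h$.

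The idea is to merge the two tests into one test on $f+if'$, a combination familiar from the Hermite--Biehler theorem. The result removes the term $ds$ from the bound of \citep{ShaYap}; we do not know of an earlier proof of it.

\begin{theorem}\label{thm:eval}
Let $f$ be as in Theorem \ref{thm:main} and, in addition, square-free. On $I=[-2^L,2^L]$, the \EV\ algorithm terminates with
$$\#P\leq6dL+10d\log_2d+12d.$$
\end{theorem}
\begin{proof}
Let $q=f+if'=c\prod_{j=1}^d(X-\zeta_j)$ and $\overline{q}=f-if'$. Since $f$ and $f'$ have no common root, neither do $q$ and $\overline{q}$. In particular, no $\zeta_j$ is real.

Suppose that $f$ and $f'$ both fail on $[m-r,m+r]$, and let $a_k$ and $b_k$ be their Taylor coefficients at $m$. These are real, so
$$|a_0+ib_0|\leq\Bigl|\sum_{k\geq1}(|a_k|+i|b_k|)r^k\Bigr|\leq\sum_{k\geq1}|a_k+ib_k|r^k.$$
Thus $q$ fails. Now let $D_j$ have center $\zeta_j$ and gap $\delta_j=\min\{1,|\zeta_j-\overline{\zeta_j}|\}$. Then $D_j(m)=|m-\zeta_j|$, so Lemma \ref{lem:fail} gives (\ref{eq:product}) with $n=d$.

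To bound these gaps, note that
$$|\overline{q}(\zeta_j)|=|q(\overline{\zeta_j})|\leq d\,\delta_j\|q\|_1\max\{1,|\zeta_j|\}^d.$$
This is immediate if $\delta_j=1$. Otherwise, it follows by estimating $q(\overline{\zeta_j})=q(\overline{\zeta_j})-q(\zeta_j)$ term by term, as in Lemma \ref{lem:gaps}. The resultant $c^d\prod_j\overline{q}(\zeta_j)$ of $q$ and $\overline q$ is a nonzero Gaussian integer, and hence
$$\prod_{j=1}^d\delta_j^{-1}\leq\bigl(d\,\|q\|_1M(q)\bigr)^d.$$
Finally, $M(q)\leq\|q\|_1\leq(d+1+d^2)2^L\leq3d^22^L$. Lemma \ref{lem:count} now gives termination and $\#P\leq2d\log_2(18e\cdot2^{3L}d^5)$, and $2\log_2(18e)<12$.
\end{proof}

This argument uses the coefficients of the polynomials being tested. Those of $g$ and $h$ can be much larger than those of $f$, which is why the proof of Theorem \ref{thm:main} uses only the Mahler measure of $gh$.

\section{Conclusion}\label{sec:conc}
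We derived the theorem of Burr and Krahmer from a product inequality, one integral, a knockout among the roots, and one determinant. Inequality (\ref{eq:general}) holds on every interval of width at least $1$, and it uses no relation between the integer polynomials $g$ and $h$ except that $gh$ is square-free and nonconstant.

We end with two questions:
\begin{itemize}
\item The constants in Theorems \ref{thm:main} and \ref{thm:eval} were not optimized. What is the best coefficient of $dL$ for each algorithm?
\item Lemmas \ref{lem:fail} and \ref{lem:knockout} remain valid for Taylor tests centered at a complex point $m$. Do they also shorten the analysis of the complex root isolation algorithms in \citep{SagYap,Burr}?
\end{itemize}

\end{document}
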